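\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\pa{\partial}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\RP{\mathbb{RP}}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\fB{\mathfrak B}
\newcommand\fb{\mathfrak b}
\newcommand\Srat{\Sigma_{\mathrm{rat}}}
\newcommand\Lad{\cL_{\mathrm{ad}}}
\DeclareMathOperator{\Op}{Op}
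\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Local Fredholm realizations]
{Local Fredholm realizations of elliptic operators on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an elliptic differential operator on a compact manifold
with boundary has, up to stability, a differential boundary condition under
which it is Fredholm with no loss of derivatives. Such a condition need not
be of Lopatinskii type, and the Atiyah-Bott obstruction does not apply to
it. In dimension $n\ge3$ the only obstruction is a Stiefel-Whitney number,
which vanishes unless $n=4$ or $6.$ Thus, stably, the signature operator has
such a boundary condition in every even dimension $n\ge4,$ and the chiral
Dirac operator has one if and only if $n\neq2,4,6.$
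\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a compact connected Riemannian manifold of dimension $n\ge2$ with
non-empty boundary, and let
\begin{equation*}
P:\CI(X;E)\longrightarrow\CI(X;F)
\end{equation*}
be an elliptic differential operator of order $k\ge1$ between complex vector
bundles. The Cauchy data of the decaying solutions of its model ordinary
differential equations form a bundle $\cM^+$ over $S^*\pa X.$ Atiyah and Bott
\cite{AB} found that a boundary condition of Lopatinskii type can exist only
if the class
\begin{equation*}
[\cM^+]\in K^0(S^*\pa X)/\pi^*K^0(\pa X)
\end{equation*}
vanishes. Albin and Melrose \cite{AM} proved that the same obstruction
decides, up to stability, whether a symbol has a Fredholm realization in the
zero calculus, as it does for the scattering calculus \cite{MR} and the
transmission algebra \cite{BdM}. At the other extreme are the b and cusp
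calculi, which they call \emph{universal} because every elliptic symbol is
realized. These are the counterparts of the global boundary conditions of
Atiyah, Patodi and Singer \cite{APS}. The obstruction is non-zero for the
Dirac and signature operators, and it is usually concluded that these have no
local Fredholm problems. Here we determine exactly what restriction is imposed
by locality itself.

Write $\gamma u=(\gamma_0u,\dots,\gamma_{k-1}u)$ for the Cauchy data of $u.$
By a \emph{local boundary condition} we mean an equation $B\gamma u=0,$ where
$B$ is a differential operator on $\pa X$ with smooth coefficients, of any
order and with values in any vector bundle. It is \emph{coercive} if the
realization
\begin{equation*}
P:\{u\in H^{k+s}(X;E):B\gamma u=0\}\longrightarrow H^s(X;F)
\end{equation*}
is Fredholm for every $s\ge0.$ In particular the full elliptic estimate
$\|u\|_{k+s}\le C(\|Pu\|_s+\|u\|_0)$ then holds on the domain. We stabilize by
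adding $N$ copies of the scalar Laplacian,
\begin{equation*}
P_N=P\oplus\Delta\oplus\dots\oplus\Delta\quad\text{on }
H^{k+s}(X;E)\oplus H^{2+s}(X;\CC^N).
\end{equation*}
This adds a trivial bundle to $\cM^+,$ so it has no effect on the Atiyah-Bott
obstruction.

The restriction of $\cM^+$ to one cosphere has a class in
$\widetilde K^0(S^{n-2}),$ which we call its \emph{degree}. For even $n$ this
is an integer, defined up to sign on each boundary component. For odd $n$ it
is zero.

\begin{introtheorem}\label{Main}
If $n\ge3$ the following are equivalent.
\begin{enumerate}
\item For some $N,$ $P_N$ has a coercive local boundary condition.
\item For some $N$ and some one $s\ge0,$ a local boundary condition gives a
Fredholm realization of $P_N.$
\item The Stiefel-Whitney class $w_{n-2}(\cM^+)$ vanishes on the fibres of
$S^*\pa X.$
\end{enumerate}
Condition \textup{(3)} always holds if $n\neq4,6,$ and for $n=4,6$ it says
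that the degree is even. If $n=2$ then \textup{(1)} and \textup{(2)} hold if
and only if the degree is zero.

When \textup{(1)} holds, $B$ can be chosen with values in a bundle of rank
$\rk\cM^++N,$ and so that the inhomogeneous problem $(P_N,B\gamma)$ is Fredholm
on smooth sections, with any prescribed index.
\end{introtheorem}

So local boundary conditions are stably universal except in three dimensions.
For $n\ge3$ the operator $P\oplus P$ is never obstructed.

\begin{introcorollary}\label{Dirac}
Let $n$ be even. Up to stability, the signature operator has a coercive local
boundary condition if and only if $n\ge4.$ The chiral Dirac operator of a spin
manifold has one if and only if $n\ge8.$
\end{introcorollary}

This does not conflict with the classical necessity of the Lopatinskii
condition, which concerns the inhomogeneous problem with $B\gamma u$ measured
in the Sobolev norm dictated by the order of $B.$ The realization depends only
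on the null space of $B,$ and this is unchanged if $B$ is replaced by
$Q^{-1}B$ for an invertible differential operator $Q.$ If $Q$ is elliptic only
along a family of hypersurfaces then $Q^{-1}$ is not pseudolocal, since it
spreads singularities over whole hypersurfaces.

We use such operators to push the obstruction forward, along the level sets of
a function on $\pa X,$ to the real line, where it vanishes. There are two
difficulties. The function has critical points, and these are dealt with by
using three Morse functions whose critical points cancel. Secondly, quotients
of differential operators of the same order have even symbols. We remove the
global part of this restriction by means of degenerate denominators. Its
pointwise part can be removed for $n\ge8$ because the Bott class of $S^4$
becomes divisible by two on $\RP^4.$ For $n=4,6$ it survives, for boundary
operators of every order.

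Some related work should be mentioned. The stable classification of problems
of Lopatinskii type is given in \cite{SSS}. Baum, Douglas and Taylor
\cite{BDT} interpreted the Atiyah-Bott obstruction in K-homology; see also
Gong \cite{Gong} and the recent paper of Engel and Lyko \cite{EL}. In the
latter, following \cite{BDT}, `local' has the narrower meaning that the domain
is preserved by multiplication by smooth functions. Bandara, Goffeng and
Saratchandran \cite{BGS} show that a condition given by a pseudodifferential
projection is Fredholm only if it satisfies the corresponding Lopatinskii
condition. Our operators $B$ are not projections and their symbols are
degenerate.

The closest antecedent of the method is the work of Savin and Sternin
\cite{SSfib} on boundary conditions which are non-local along the fibres of a
given fibration of $\pa X,$ where the obstruction is pushed forward to the
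base. The algebra of \S\ref{Operators} is a variant of theirs, but no
fibration is needed and the resulting conditions are differential. The role of
parity for differential symbols goes back to Atiyah \cite{AtPoly} and is
developed in \cite{SSeven}. Bundles which become algebraic after real blow-up
are studied by Kucharz and Kurdyka \cite{KK}.

The operators to be used on the boundary are described in \S\ref{Operators},
and the parity problem is solved in \S\ref{Rational}. In \S\ref{Removal} these
are combined to remove the class of $\cM^+.$ The passage to boundary
conditions, and the converse, are in \S\ref{BVP}, where Theorem~\ref{Main} is
proved. The last section treats Dirac operators and returns to the comparison
with the pseudodifferential calculi.

\section{Operators}\label{Operators}

\subsection{Admissible operators}

Set $m=n-1$ and $\Lambda=(1+\Delta_{\pa X})^{1/2}.$ Let $\cN$ be the
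Dirichlet-to-Neumann map of $\Delta$ for the outward normal. Then $1+\cN$ is an
invertible pseudodifferential operator with principal symbol $|\xi|.$

A scalar operator on $\pa X$ will be called \emph{elementary} if it is bounded
on $H^s(\pa X)$ for every real $s$ and has the form $Q^{-1}D.$ Here $D$ is a
differential operator, and $Q$ is either $1+\cN$ or a differential operator
which is invertible both on smooth functions and on distributions. A matrix of
operators is \emph{admissible} if its entries are finite sums of products of
elementary operators.

Smooth functions are elementary, as is $(1+\cN)^{-1}V$ for a vector field $V.$
Call a function on $S^*\pa X$ \emph{polynomial} if it extends to a smooth
function on $T^*\pa X$ which is polynomial on the fibres. Polynomial functions
are dense in the continuous ones, and each is the principal symbol of an
admissible classical operator of order zero.

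By a \emph{projection} we mean a smooth function $p$ on $S^*\pa X$ with values
in orthogonal projection matrices. Choose a classical idempotent $\Pi_p$ with
symbol $p.$ An operator $A,$ bounded on all the Sobolev spaces, is
\emph{Fredholm from $p$ to $q$} if
\begin{equation*}
\Pi_qA:\Pi_pH^s\longrightarrow\Pi_qH^s
\end{equation*}
is Fredholm for every real $s.$ This does not depend on the choice of
idempotents. The index is then independent of $s,$ because the conjugates of
$A,$ $\Pi_p$ and $\Pi_q$ by $\Lambda^s$ are holomorphic in $s,$ hence norm
continuous.

We say that $p$ is \emph{removable} if some admissible operator is Fredholm
from $p\oplus1$ to a projection $e$ which is independent of $\xi.$ Here and
below $\oplus1$ denotes the addition of an identity matrix of sufficiently
large size. Since $(1+\cN)^{-1}$ is pseudolocal, it is enough to remove $p$
over each component of $\pa X$ separately. Until the end of \S\ref{Removal} we
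work on one component $Y$ and assume that $m\ge2.$ For a bundle on $S^{m-1},$ or
for its clutching function on $S^{m-2},$ the relevant condition will be
\begin{equation}\label{Parity}
\text{the degree is even if $m=3$ or $m=5.$}
\end{equation}

\subsection{Sheets}

Fix real functions $f_1,\dots,f_\kappa\in\CI(Y)$ and $\varepsilon>0.$ The $i$th
\emph{sheet} is the open set $U_i=\{|df_i|>\varepsilon\},$ foliated by the
level sets of $f_i.$ Let $V_{ij}\subset U_i\cap U_j$ be the set of points of
$U_i$ near which $f_i=f_j.$ For given $y,$ the condition $y\in V_{ij}$ is an
equivalence relation on $\{i:y\in U_i\}.$ Its classes are the \emph{blocks} at
$y.$

In coordinates $y=(x,t)$ with $t=f_i,$ and with $\eta\in\RR^{m-1}$ dual to $x,$
let $S^\mu$ be the space of symbols satisfying
\begin{equation}\label{Symbols}
|\pa_y^\alpha\pa_\eta^\beta a(y,\eta)|\le
C_{\alpha\beta}\langle\eta\rangle^{\mu+|\alpha|/4-3|\beta|/4}.
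\end{equation}
Let $\cT^\mu$ be the space of $\kappa\times\kappa$ matrices of operators on $Y$
in which the $(i,j)$ entry is a finite sum of terms of two types:
\begin{itemize}
\item[i)] operators $a(y,D_x),$ $a\in S^\mu,$ with kernel compactly supported
in such a coordinate patch contained in $V_{ij};$
\item[ii)] \emph{transport operators}, with kernel
$\delta(f_i(y)-f_j(y'))K(y,y')$ for some $K\in\CI_c(U_i\times U_j).$
\end{itemize}
These are families, in $t,$ of pseudodifferential operators of type
$(\frac34,\frac14)$ on the level sets, so the calculus of \cite{Hor} applies.
It is invariant under changes of the coordinates $x,$ we have
$\cT^\mu\cT^{\mu'}\subset\cT^{\mu+\mu'},$ and $\cT^0$ is a $*$-algebra of bounded
operators on $L^2(Y;\CC^\kappa).$

Let $\cL$ be the $C^*$-algebra generated by $\cT^0$ and the diagonal matrices
of continuous functions. The closure $\cJ$ of the transport operators is an
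ideal, which contains $\cT^\mu$ for $\mu<0.$ By the usual square root argument
and testing on oscillating functions, the principal symbol is isometric on
\begin{equation*}
\Sigma=\cL/\cJ.
\end{equation*}
So an element of $\Sigma$ is a matrix whose $(i,j)$ entry is a bounded function
on the cotangent bundle of the leaves over $V_{ij},$ taken modulo functions
which tend to zero as $\eta\to\infty.$ Outside $U_i$ the $(i,i)$ entry is a
function of $y$ alone. We use the same letters for matrices over these
algebras.

\begin{lemma}\label{KJ}
$K_0(\cJ)=0.$
\end{lemma}

\begin{proof}
Integration over the level sets makes $\bigoplus_i\CI_c(U_i),$ after
completion, a full Hilbert module over $C_0(\Omega),$ where
$\Omega=\bigcup_if_i(U_i).$ Its algebra of compact operators is $\cJ.$ Hence
$K_0(\cJ)=K^0_c(\Omega),$ which is zero because $\Omega$ is open in $\RR.$
\end{proof}

\subsection{Paths of tangential operators}

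Choose a smooth positive function $\rho$ on $[0,\infty),$ constant near $0,$
with $r\rho(r)\le1$ and with equality for $r\ge\varepsilon.$ Set
\begin{gather*}
\rho_i=\rho(|df_i|),\qquad\theta_i=\rho_i\langle\xi,df_i\rangle/|\xi|,\\
L_s=\diag(\rho_i^s\Lambda^s),\qquad\Theta=\diag(\Op\theta_i).
\end{gather*}
Since the $\theta_i$ are polynomial we can take $\Theta$ to be admissible. Over
$U_i$ a unit covector can be written as
\begin{equation*}
\xi=\theta\,\frac{df_i}{|df_i|}+\sqrt{1-\theta^2}\,\omega,
\qquad\theta=\theta_i(\xi),
\end{equation*}
where $\omega$ is a unit covector on the leaf.

A matrix $c=(c_{ij})$ of functions on $S^*Y$ is \emph{sheeted} if $c_{ij}$ is
supported over a compact subset of $V_{ij}$ for $i\ne j,$ and $c_{ii}$ is
independent of $\xi$ outside a compact subset of $U_i.$ By fixing $\theta$ it
defines a path $c(\theta)\in\Sigma,$ $-1\le\theta\le1.$ The ends $c(\pm1)$ are
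independent of $\omega,$ so they are also multiplication operators in $\cL.$

\begin{proposition}\label{Paths}
\begin{itemize}
\item[i)] Each $A\in\cT^0$ is bounded on every $H^s(Y),$ and
$L_sAL_s^{-1}-A$ is compact on $L^2.$
\item[ii)] The formula $\Phi(\chi\otimes A)=\chi(\Theta)A$ defines a
homomorphism $\Phi$ from $C([-1,1];\cL)$ to the Calkin algebra. The image of a
path depends only on its two ends and on its path of symbols.
\item[iii)] If $c$ is sheeted, a path with symbols $c(\theta)$ and ends
$c(\pm1)$ is mapped to $\Op(c).$
\end{itemize}
\end{proposition}

\begin{proof}
Use a partition of unity, and coordinates with $t=f_j$ on the source and
$t=f_i$ on the target. A term $A$ in the $(i,j)$ entry then becomes an operator
$a(y,D_x)$ of order zero on a flat $m$-torus. Put
$\Lambda_0=\langle D\rangle.$ Each commutator with a coordinate derivative
raises the order by $\frac14.$ By iteration, duality and interpolation, $A$ is
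bounded on every $H^s,$ and $[\Lambda_0^2,A]:H^{s+5/4}\to H^s.$ For $0<z<2,$
\begin{equation*}
[A,\Lambda_0^{-z}]=c_z\int_0^\infty\tau^{-z/2}(\tau+\Lambda_0^2)^{-1}
[\Lambda_0^2,A](\tau+\Lambda_0^2)^{-1}\,d\tau.
\end{equation*}
As a map from $H^s$ to $H^{s+z+1/2}$ the integrand is $O(\tau^{-9/8})$ at
infinity. So $\Lambda_0^sA\Lambda_0^{-s}-A$ is compact for all real $s.$ It also
follows that $A$ commutes, modulo compact operators, with the
$D_l\Lambda_0^{-1},$ and hence with all classical Fourier multipliers $b(D)$ of
order zero.

Let $\cI$ consist of the classical operators of order zero whose symbols vanish
at $\pm dt.$ Modulo compact operators these are limits of sums of terms
$\varphi(y)b(D),$ with $b=0$ near $\pm dt.$ The product of such a $b(D)$ with a
tangential operator of negative order is compact, and $[\varphi,A]$ has
negative order. Thus, in the Calkin algebra, $\cI$ commutes with $A$ and
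annihilates the transport operators. In the coordinate patch, both
\begin{equation*}
\Op\theta_i-D_t\Lambda_0^{-1}\quad\text{and}\quad
\rho_i^s\Lambda^s\Lambda_0^{-s}-1
\end{equation*}
lie in $\cI,$ as does $1-(\Op\theta_i)^2.$ Moreover $\theta_i=\theta_j$ and
$\rho_i=\rho_j$ on $V_{ij}.$ This proves i), and shows that $[\Theta,\cL]$ and
$(1-\Theta^2)\cJ$ consist of compact operators. Therefore $\Phi$ is a
homomorphism which vanishes on $C_0((-1,1);\cJ),$ and this is ii).

Part iii) is clear if $c$ is independent of $\omega.$ After subtracting an
affine function of $\theta$ and approximating, it remains to consider
$c=\chi(\theta)\varphi(y)a(\eta),$ with $\chi\in\CI_c(-1,1)$ and $a$ homogeneous
of degree zero. Then $\chi(\Theta)$ is a limit of sums of terms
$\varphi'(y)b(D)$ as above, and $b(D)a(D_x)$ is the classical multiplier with
symbol $ba.$
\end{proof}

\section{Rational symbols}\label{Rational}

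Let $\Lad\subset\cL$ be the closed algebra generated by the admissible elements
of $\cT^0$ and the diagonal matrices of functions. We need it to contain $\cJ$
and a sufficient supply of symbols.

\subsection{Generators}

A \emph{torus chart} is an embedding of $\TT^{m-1}_x\times I_t$ in $Y,$ where
$I$ is an open interval.

\begin{lemma}\label{Torus}
Suppose that germs of submersions to $\RR,$ with the same value, are given at
two distinct points of $Y.$ Then there is a torus chart containing both points
in which $t$ has the given germs.
\end{lemma}

\begin{proof}
There is a torus chart in $\RR^m,$ and hence one in $Y.$ Take small coordinate
discs about two points of one of its tori, and normalize $t$ to have the given
value on this torus. Complete the given germs to coordinate systems. By the
disc theorem \cite{Palais}, a diffeomorphism of the connected manifold $Y$
carries the two discs to these coordinate patches. Orientations can be matched
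by reflecting one of the coordinates $x,$ since $m\ge2.$
\end{proof}

In a torus chart we use two families of symbols. The first is
\begin{equation}\label{GenA}
\frac{h^{|\alpha|}\eta^\alpha}{1+h^2|\eta|^2},\qquad
|\alpha|\le2,\quad h=\psi^4,\quad\psi\in\CI(Y;\RR),
\end{equation}
where $|\eta|$ is the length for any smooth family of metrics on the tori. If
$m\ge7$ we write $\eta=(\eta',\eta'')\in\RR^4\times\RR^{m-5},$ and the second
family is
\begin{equation}\label{GenB}
\frac{(\eta')^\alpha(\eta'')^\beta}{1+W},\qquad
W=|\eta'|^8+|\eta''|^6,\quad3|\alpha|+4|\beta|=24,
\end{equation}
with Euclidean lengths. Multiply these by functions $\varphi\in\CI_c(V_{ij})$
near whose support $t=f_i,$ and place them in the $(i,j)$ entry. Let
$\Srat$ be the $C^*$-algebra generated by all such elements and the diagonal
matrices of functions. Its elements will be called \emph{rational}. By a
partition of unity this is a local condition on $Y.$

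\begin{proposition}\label{Generators}
The algebra $\Srat$ is contained in $\Sigma,$ and every element of $\cL$ with
rational symbol lies in $\Lad.$
\end{proposition}

\begin{proof}
For \eqref{GenA}, cut off $\psi$ to have compact support in $t,$ without
changing it near the support of $\varphi,$ and set
\begin{equation*}
Q=1+d_x^*h^2d_x,\qquad D=h^{|\alpha|}D_x^\alpha.
\end{equation*}
For \eqref{GenB}, take $\psi=\psi(t)$ of compact support, equal to $1$ near the
support of $\varphi,$ and set
\begin{equation*}
Q=1+\psi^{32}W(D_x),\qquad D=\psi^{32}D_{x'}^\alpha D_{x''}^\beta.
\end{equation*}
Extend $Q$ by $1$ and $D$ by $0$ outside the chart. Let $q$ be $1+h^2|\eta|^2$
or $1+\psi^{32}W,$ respectively. A derivative of order $l$ of $\psi^j$ is
$O(|\psi|^{j-l})$ for $l\le j,$ and
\begin{equation*}
|\psi|^{4j-l}|\eta|^j=(h|\eta|)^{j-l/4}|\eta|^{l/4},\qquad
|\psi|^{32-l}W=(\psi^{32}W)^{1-l/32}W^{l/32}.
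\end{equation*}
Each $\eta$-derivative gains a factor $|\eta|^{-1}$ in the first case and at
least $W^{-1/8}$ in the second, and $c|\eta|^6\le W\le C|\eta|^8$ for large
$\eta.$ So the full symbols of $Q$ and $D$ satisfy \eqref{Symbols} with
$\langle\eta\rangle^\mu$ replaced by $q.$ In the same way the symbol of $Q$
differs from $q$ by a term of size $q\langle\eta\rangle^{-3/4}.$

The hypoelliptic parametrix construction of \cite{Hor} now gives a two-sided
parametrix for $Q.$ Its symbol satisfies \eqref{Symbols} with weight $q^{-1},$
and the remainders are smooth families of smoothing operators on the tori. On
each torus $Q\ge1,$ so it is invertible, and the inverse differs from the
parametrix by another such family. Thus $Q^{-1}$ and $Q^{-1}D$ are tangential
operators of order zero. As in Proposition~\ref{Paths} they are bounded on
every $H^s,$ so they are elementary. Cutting off $Q^{-1}D$ on both sides gives
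an admissible element of $\cT^0$ with the required symbol.

The set of generators is closed under adjoints, so it remains to show that
$\cJ\subset\Lad.$ This ideal is the closed span of the kernels
\begin{equation*}
\delta(f_i(y)-f_j(y'))a(y)b(y'),
\end{equation*}
where $a$ and $b$ have arbitrarily small supports near points $y_0\in U_i$ and
$y_1\in U_j$ with $f_i(y_0)=f_j(y_1).$ If $y_0\ne y_1,$ take a torus chart from
Lemma~\ref{Torus}. Let $Q=1+\psi(t)^8\Delta_x$ for the flat metric, with
$\psi=1$ near the supports. Then $aQ^{-l}b$ is an admissible transport
operator. As $l\to\infty,$ $(1+\Delta_x)^{-l}$ converges in norm to averaging
over the torus. This gives the kernel above, up to a positive factor which can
be absorbed in $b.$ If $y_0=y_1,$ factor the operator through another point of
the same leaf of $f_j.$
\end{proof}

\subsection{Switches}

Let $\Sigma'$ be the $C^*$-algebra generated by $\Srat$ and the classical
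tangential symbols, that is, those which depend only on $y$ and the direction
$\omega$ of $\eta.$ Taking $h=1$ in \eqref{GenA} shows that the products
$\omega_a\omega_b,$ and so all even functions of $\omega,$ are rational. Hence,
locally,
\begin{equation}\label{OddPart}
\Srat+\sum\nolimits_a\omega_a\Srat\quad\text{is dense in }\Sigma'.
\end{equation}
Over a small closed ball in a sheet, the scalar symbols in $\Sigma'$ form a
commutative $C^*$-algebra. We regard them as functions on its spectrum, whose
points are limits along nets with $\eta\to\infty.$

A \emph{switch} is a scalar rational symbol $\lambda,$ with $0\le\lambda\le1,$
such that $\sqrt{\lambda(1-\lambda)}\,\omega_a$ is rational for each $a.$ For
example
\begin{equation}\label{Switch}
\lambda=\frac{h^2|\eta|^2}{1+h^2|\eta|^2},\qquad
\sqrt{\lambda(1-\lambda)}\,\omega_a=\frac{h\eta_a}{1+h^2|\eta|^2}.
\end{equation}
There is no constraint of parity where a switch lies strictly between $0$ and
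$1.$

\begin{lemma}\label{SwitchLemma}
Let $\lambda_1,\dots,\lambda_L$ be switches. If an element of $\Sigma'$ agrees
with a rational symbol wherever all the $\lambda_l$ lie in $\{0,1\},$ then it is
rational.
\end{lemma}

\begin{proof}
The difference lies in the closed ideal of $\Sigma'$ generated by the functions
$\sqrt{\lambda_l(1-\lambda_l)}.$ By \eqref{OddPart} this ideal is contained in
$\Srat.$
\end{proof}

\subsection{The local model}

\begin{lemma}\label{Local}
Let $g:S^{m-2}\to\GL(r,\CC)$ be continuous and satisfy \eqref{Parity}. Regard it
as a symbol $g(\omega)$ over a ball in a torus chart. Then $g\oplus1$ is
homotopic, through invertible symbols in $\Sigma',$ to a rational symbol.
\end{lemma}

\begin{proof}
If $m$ is even then $K^1(S^{m-2})=0,$ and $g\oplus1$ is null-homotopic. Let $m$
be odd. For a free involution $\iota$ of a compact space, any K-class of the
form $z+\iota^*z$ is pulled back from the quotient, namely from the transfer of
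$z.$ The antipodal map acts trivially on $K^1(S^{m-2})=\ZZ.$ So if the degree is
even, $g\oplus1$ is homotopic to an even function of $\omega,$ which is
rational.

There remains the case of odd $m\ge7.$ Let $L\subset\RP^3\times\RR^4$ be the
tautological line bundle and let $V=L\oplus\RR^{m-5}.$ Its sphere bundle
\begin{equation*}
S(V)=\{(\omega,\ell)\in S^{m-2}\times\RP^3:\omega'\in\ell\}
\end{equation*}
is the projective blow-up of $S^{m-2}$ along $\omega'=0.$ Let $\iota$ be
multiplication by $-1$ on the fibres of $V.$ We claim that the lift of $[g]$ to
$S(V)$ is pulled back from $S(V)/\iota.$

Since $V$ has a non-vanishing section and $m-5$ is even, there is an exact
sequence
\begin{equation*}
K^1(\RP^3)\longrightarrow K^1(S(V))\overset{\delta}\longrightarrow
K^0_c(V)\longrightarrow0,
\end{equation*}
in which $K^0_c(V)\cong K^0_c(L)=\widetilde K^0(\RP^4).$ The groups
$\widetilde K^0(\RP^4)=\ZZ/4$ and $\widetilde K^0(\RP^3)=\ZZ/2$ are both generated
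by the reduced class of the complexified tautological bundle \cite{AtK}. The
class $\delta[g]$ is pulled back under the blow-down map $L\to\RR^4,$ so its
restriction to the zero section $\RP^3$ vanishes. Hence $\delta[g]=2\delta z$
for some $z\in K^1(S(V)).$ The involution acts trivially on $K^0_c(V),$ because
it is a rotation on $\RR^{m-5}$ and preserves the tautological bundle of
$\RP^4.$ Therefore $[g]-z-\iota^*z$ is pulled back from $\RP^3.$ The projection
to $\RP^3$ factors through $S(V)/\iota,$ so the claim follows.

Deform $g$ so that $g=1$ on the subsphere $\omega'=0,$ which is contractible in
$S^{m-2}.$ By the claim, after stabilization there is a homotopy
$H_\tau:S(V)\to\GL$ with $H_0=g$ and $H_1\circ\iota=H_1.$ Set
\begin{equation*}
\lambda=|\eta'|^8/(1+W).
\end{equation*}
At a point of the spectrum where $\lambda<1$ we have $|\eta'|^8=O(1+|\eta''|^6),$
and so $\omega'=0.$ It follows that
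\begin{equation*}
\sqrt{\lambda(1-\lambda)}\,\omega'=0,\qquad
\sqrt{\lambda(1-\lambda)}\,\omega''=\frac{|\eta'|^4|\eta''|^2\eta''}{1+W}.
\end{equation*}
Thus $\lambda$ is a switch, by \eqref{GenB}. The symbols \eqref{GenB} with
$|\alpha|=8$ are the functions $\lambda\,(\eta'/|\eta'|)^\alpha.$ They show that
$\ell=[\eta']\in\RP^3$ is defined where $\lambda>0,$ and that every continuous
function of $(\lambda,\ell)$ on the cone over $\RP^3$ is rational. In particular
$\lambda H_1(\omega,\ell)$ is rational.

Now put $g_\tau=H_{\tau\lambda}(\omega,\ell),$ which is to mean $g(\omega)$ where
$\lambda=0.$ This is a path of invertible elements of $\Sigma'$ with $g_0=g.$ Its
end point equals $H_1$ where $\lambda=1,$ and equals $1$ where $\lambda=0,$ since
$\omega'=0$ there. So on these sets $g_1$ agrees with $\lambda H_1+1-\lambda,$ and
it is rational by Lemma~\ref{SwitchLemma}.
\end{proof}

\subsection{Patching}

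There is no further obstruction to carrying out this deformation globally.

\begin{proposition}\label{Global}
Let $p_\pm$ be sheeted projections which are independent of $\xi.$ Let $g$ be a
classical tangential symbol which is an isomorphism from $p_-$ to $p_+,$ and
suppose that the $(i,j)$ entry of $g-p_-$ is supported over a compact subset of
$V_{ij}.$ If each block of $g,$ at each point, satisfies \eqref{Parity}, then
$g\oplus1$ is homotopic through isomorphisms in $\Sigma'$ to a rational
isomorphism.
\end{proposition}

\begin{proof}
Fix $y_0\in Y$ and take a small closed ball $O$ about it. By the support
conditions, over $O$ the symbols $g$ and $p_\pm$ split according to the blocks
at $y_0,$ and on the sheets which do not contain $y_0$ they depend only on $y.$
We may assume that $O\subset V_{ij}$ when $i$ and $j$ are in the same block at
$y_0,$ and, by Lemma~\ref{Torus}, that $O$ lies in a torus chart for each block.
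In each block, trivialize the ranges of $p_\pm,$ contract $O$ to $y_0,$ and apply
Lemma~\ref{Local}.

After stabilization we therefore have finitely many balls $O_1,\dots,O_L,$ whose
interiors cover $Y,$ and paths of isomorphisms $g^l_\tau$ over $O_l,$ with
$g^l_0=g$ and $g^l_1$ rational. Choose real functions $\psi_l,$ supported in the
interiors of the $O_l$ and with no common zero. On each sheet define $\lambda_l$
by \eqref{Switch}, with $h=\psi_l^4$ and the metric induced from $Y.$ These
definitions agree on the $V_{ij}.$ Note that $\lambda_l=1$ over the set where
$\psi_l\neq0,$ and $\lambda_l=0$ outside the support of $\psi_l.$ So the functions
\begin{equation*}
\mu_l=\lambda_l\prod_{l'>l}(1-\lambda_{l'})
\end{equation*}
are non-negative and have sum $1-\prod_l(1-\lambda_l)=1.$ In particular at most
one of them exceeds $\frac12$ at any point. Define
\begin{equation*}
G_\tau=\begin{cases}
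g^l_{\tau(2\mu_l-1)}&\text{where }\mu_l\ge\frac12,\\
g&\text{where all }\mu_l\le\frac12.
\end{cases}
\end{equation*}
The entries of $G_\tau-g$ are supported over compact subsets of the $V_{ij},$ so
this is a path of isomorphisms in $\Sigma'$ starting at $g.$ Where all the
$\lambda_l$ lie in $\{0,1\},$ one $\mu_l$ is $1$ and the others are $0.$ There
$G_1$ agrees with the rational symbol $\sum_l\mu_lg^l_1,$ so $G_1$ is rational by
Lemma~\ref{SwitchLemma}.
\end{proof}

\section{Removal of the obstruction}\label{Removal}

\begin{theorem}\label{Removable}
If $m\ge2,$ every projection on $S^*Y$ whose restriction to a fibre satisfies
\eqref{Parity} is removable.
\end{theorem}

We prove this first for sheeted projections, and then reduce to that case.

\subsection{Sheeted projections}

Let $\cA$ be the algebra generated by the admissible elements of $\cT^0,$
together with those admissible classical operators whose symbols have $(i,j)$
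entry supported over $V_{ij}$ for $i\ne j.$ Let $\overline\cA$ be the closure of
its image in the Calkin algebra. By polynomial approximation $\overline\cA$
contains all classical operators with sheeted symbol. If $\kappa=1$ it contains
all classical operators of order zero.

By Proposition~\ref{Paths}, and since $\rho_i=\rho_j$ on $V_{ij},$ conjugation by
$L_s$ changes an element of $\cA$ only by a compact operator.

\begin{lemma}\label{Approx}
Let $p$ and $q$ be sheeted projections, or any projections if $\kappa=1.$ If
$\overline\cA$ contains an isomorphism from $\Pi_p$ to $\Pi_q,$ then some
admissible operator is Fredholm from $p$ to $q.$
\end{lemma}

\begin{proof}
If $A\in\cA$ is close to the isomorphism, then $\Pi_qA\Pi_p$ is still an
isomorphism modulo compact operators on $L^2.$ Conjugation by $L_s$ changes each
of the three factors by a compact operator, so the same is true on every $H^s.$
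\end{proof}

\begin{proposition}\label{Sheeted}
Let $p$ be a sheeted projection, each block of which, at each point, satisfies
\eqref{Parity}. Then $\overline\cA$ contains an isomorphism from
$\Pi_{p\oplus1}$ to a sheeted projection independent of $\xi.$
\end{proposition}

\begin{proof}
Consider the path $p(\theta),$ with ends $p_\pm=p(\pm1).$ Put $\theta=\sin\phi$
and solve
\begin{equation*}
\pa_\phi u=[\pa_\phi p,p]u,\qquad u|_{\theta=-1}=1.
\end{equation*}
Then $u(\theta)$ is a unitary classical tangential symbol and
$p(\theta)=u(\theta)p_-u(\theta)^*.$ Since $V_{ij}\cap V_{jl}\subset V_{il},$ the
entries of $u-1$ are supported over compact subsets of the $V_{ij}.$ The
isomorphism $g=u(1)p_-$ from $p_-$ to $p_+$ is, on each block, the clutching
function of $p.$ So, after stabilization, Proposition~\ref{Global} gives a path
of isomorphisms $G_\tau$ from $G_0=g$ to a rational $G_1.$

The triple $(p_-,p_+,G_1)$ has an index in the relative group
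$K_0(\cL,\Sigma)\cong K_0(\cJ).$ This vanishes by Lemma~\ref{KJ}. Hence, after
further stabilization, $G_1$ is the symbol of an isomorphism $R\in\cL$ from $p_-$
to $p_+.$ By Proposition~\ref{Generators} its inverse lies in $\Lad.$

The symbols
\begin{equation*}
a(\theta)=G_{(1+\theta)/2}^{-1}\,g\,u(\theta)^*\in\Sigma'
\end{equation*}
are isomorphisms from $p(\theta)$ to $p_-,$ with $a(-1)=p_-$ and $a(1)=G_1^{-1}.$
Lift them to a path $A(\theta)$ in $\cL$ with ends $p_-$ and $R^{-1}.$ Lift their
inverses to a path with ends $p_-$ and $R.$ By parts ii) and iii) of
Proposition~\ref{Paths}, the images of these two paths under $\Phi$ are inverse
isomorphisms between $\Pi_p$ and $p_-.$

It remains to see that $\Phi(A)\in\overline\cA.$ The affine path with the same
ends as $A$ has its image in $\overline\cA,$ because $\Theta\in\cA$ and the ends
lie in $\Lad.$ By \eqref{OddPart} and Proposition~\ref{Generators}, the
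difference of the two paths is a limit of sums of paths $\chi(\theta)CA'.$ Here
$\chi\in\CI_c(-1,1),$ $C$ has classical symbol and $A'\in\Lad.$ Since
$\Phi(\chi C)$ is a classical operator with sheeted symbol, these paths are also
mapped into $\overline\cA.$
\end{proof}

\subsection{Cancellation of critical points}

With one sheet, a sheeted projection is independent of $\xi$ near the critical
points of $f_1,$ so it has degree zero. For non-zero degree we use three sheets.

\begin{lemma}\label{Morse}
If $m$ is odd, there are Morse functions $f_1,f_2,f_3$ on $Y$ such that the
critical set of $f_3$ is the disjoint union of those of $f_1$ and $f_2,$ and
$f_3=f_i$ near the critical points of $f_i$ for $i=1,2.$
\end{lemma}

\begin{proof}
Start with any Morse functions $f_1$ and $f_2.$ The Euler characteristic of $Y$
is zero, so the Morse polynomial of $f_1$ has the form
$(1+\tau)\sum_{l<m}R_l\tau^l$ with $R_l\in\ZZ.$ Creating a cancelling pair of
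critical points, of indices $l$ and $l+1,$ increases $R_l$ by one. We may
therefore assume that all $R_l\ge0.$ Let $f_3$ be obtained from $f_2$ by creating
$R_l$ such pairs for each $l.$ In each index, $f_3$ then has as many critical
points as $f_1$ and $f_2$ together.

By \cite[Theorem 4.8]{Milnor} each function can be replaced by a self-indexing
one with the same critical points and indices. Near a critical point of index
$l$ each is then, in suitable coordinates,
\begin{equation*}
l-x_1^2-\dots-x_l^2+x_{l+1}^2+\dots+x_m^2.
\end{equation*}
This is invariant under a reflection. So by the disc theorem we can compose $f_1$
and $f_2$ with diffeomorphisms which move their critical germs onto those of
$f_3.$
\end{proof}

Polynomial approximation must not be allowed to couple different sheets
outside the $V_{ij},$ since the proof of Lemma~\ref{Approx} would then fail. For
this reason we need projections which are exactly polynomial. They are supplied
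by the following form of the Thom isomorphism for Clifford bundles
\cite{Karoubi}.

\begin{lemma}\label{Clifford}
Let $m$ be odd and $Y$ orientable. For any projection $p,$ the range of
$p\oplus1$ is isomorphic to the range of a polynomial projection.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the complex Clifford bundle of $T^*Y,$ with
$\xi^2=|\xi|^2,$ modulo the relation that the normalized volume element is $1.$
It is a bundle of matrix algebras. A bundle $S$ of $\mathcal C$-modules splits
over $S^*Y$ as $S_+\oplus S_-,$ the ranges of the polynomial projections
$\frac12(1\pm\xi).$ For a subcomplex $Z$ of a triangulation of $Y,$ pull-back and
$S\mapsto S_+$ give a natural map
\begin{equation*}
K^*(Z)\oplus K_*(C(Z;\mathcal C))\longrightarrow K^*(S^*Y|_Z).
\end{equation*}
This is an isomorphism for a point \cite{ABS}, and so for $Y$ by the
Mayer-Vietoris sequence. Now $-[S_+]=[S_-]-[S],$ and every bundle on $Y$ has a
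complement. Hence the range of $p\oplus1$ is isomorphic to
$S_+\oplus S'_-\oplus G,$ for two modules $S,S'$ and a bundle $G$ on $Y.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Removable}]
Suppose first that the degree of $p$ is zero. This is always so if $m$ is even.
It is also so if $Y$ is not orientable, since transport around an
orientation-reversing loop changes the sign of the degree. Take $\kappa=1$ and
let $f_1$ be a Morse function. Over small balls about its critical points the
range of $p\oplus1$ is trivial. So there is an isomorphism $c$ from $p\oplus1$ to
a projection $q$ which is constant near these points. For small $\varepsilon,$
$q$ is sheeted. Compose $\Op(c)\oplus1\in\overline\cA$ with the isomorphism of
Proposition~\ref{Sheeted} and apply Lemma~\ref{Approx}.

Otherwise $m$ is odd and $Y$ is orientable. Take a polynomial projection $p_0$
from Lemma~\ref{Clifford}, and functions $f_1,f_2,f_3$ from Lemma~\ref{Morse}.
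Choose real functions $\alpha_1,\alpha_2$ with disjoint supports, such that
$\alpha_i=\pi/2$ near the critical points of $f_i$ and $f_i=f_3$ near the support
of $\alpha_i.$ Let $\varpi$ be the projection of $\CC^3$ onto the unit vector
\begin{equation*}
(\sin\alpha_1,\ \sin\alpha_2,\ \cos\alpha_1\cos\alpha_2),
\end{equation*}
and set
\begin{equation*}
q=p_0\otimes\diag(1,1,0)+(1-p_0)\otimes\varpi.
\end{equation*}
This is a polynomial projection. Its range is isomorphic to that of
$p_0\oplus p_0\oplus(1-p_0),$ and hence to that of $p\oplus1.$

Near the critical points of $f_1$ we have $q=\diag(1,p_0,0),$ and near those of
$f_2$ we have $q=\diag(p_0,1,0).$ Thus each $q_{ii}$ is constant near the critical
points of $f_i.$ The entry $q_{12}$ vanishes, and for $i=1,2$ the entry $q_{i3}$
is supported over a compact set near which $f_i=f_3$ and $df_i\ne0.$ So $q$ is
sheeted for small $\varepsilon.$ Each block is a sum of copies of $p_0$ and
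$1-p_0,$ so its degree is a multiple of that of $p$ and satisfies
\eqref{Parity}. By Proposition~\ref{Sheeted} and Lemma~\ref{Approx}, some
admissible $A$ is Fredholm from $q\oplus1$ to a projection $e$ independent of
$\xi.$

Finally, let $c$ be a close polynomial approximation to an isomorphism from
$p\oplus1$ to $q\oplus1.$ Then $(q\oplus1)c$ is polynomial and maps the range of
$p\oplus1$ isomorphically onto that of $q\oplus1.$ The composite of $A$ with an
admissible classical operator having this symbol is Fredholm from $p\oplus1$ to
$e.$
\end{proof}

If $m=1$ then $S^*Y$ is a pair of circles, and the degree is the difference of
the two ranks. A projection of degree zero has trivial range, so it is removed
by a polynomial approximation to a trivialization.

\section{Boundary value problems}\label{BVP}

We use the following standard facts \cite{Seeley}, \cite{BGS}. For $s\ge0$ the
range of $P:H^{k+s}\to H^s$ has finite codimension. The map $\gamma$ sends the null
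space, with finite dimensional kernel, onto the range of the Calder\'on projector
in $\bigoplus_jH^{k+s-j-1/2}(\pa X;E).$ These two finite dimensions are independent
of $s.$ The projector is pseudodifferential, of order zero in the sense of Douglis
and Nirenberg, and the range of its symbol is $\cM^+.$

\subsection{Construction of the boundary condition}

An admissible operator is converted into a system of differential equations by
introducing one new unknown for each inverse which occurs in it.

\begin{proposition}\label{Construct}
Suppose that every projection with range isomorphic to $\cM^+$ is removable. Then
some $P_N$ has a coercive local boundary condition, with the additional properties
stated in Theorem~\ref{Main}.
\end{proposition}

\begin{proof}
Embed $E|_{\pa X}$ in a trivial bundle and put $s'=s+\frac32.$ For $u\in H^{k+s}$
we have $\gamma_ju\in H^{s'+r_j},$ where $r_j=k-j-2\ge-1.$ Let
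$\Xi=\bigoplus_j\Xi_j,$ with
\begin{equation*}
\Xi_j=\begin{cases}
\Lambda^{r_j}&r_j\text{ even,}\\
(1+\cN)^{-1}\Lambda^{r_j+1}&r_j\text{ odd.}
\end{cases}
\end{equation*}
The powers of $\Lambda$ here are differential operators, and $\Xi\gamma u\in H^{s'}.$
Let $p$ be the projection onto the image of $\cM^+$ under the symbol of $\Xi.$ By
hypothesis, for some $r$ an admissible operator $A$ is Fredholm from $p\oplus1_r$ to
the projection $e$ onto a bundle $G$ over $\pa X.$ The constructions of
\S\ref{Removal} preserve rank, so we may take $\rk G=\rk\cM^++r.$ On the null space
of $P$ the operator $(1-\Pi_p)\Xi\gamma$ is compact. Therefore
\begin{equation}\label{Reduced}
(u,v_1,\dots,v_r)\longmapsto
eA(\Xi\gamma u,\gamma_0v_1,\dots,\gamma_0v_r)\in H^{s'}(\pa X;G)
\end{equation}
is Fredholm on the null space of $P_r,$ with index independent of $s.$

The right side of \eqref{Reduced} is computed in finitely many steps, which we
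number $l=r+1,\dots,N.$ Step $l$ applies a scalar operator $Q_l^{-1}D_l$ to a function
$z_l.$ Either this operator is some $\Xi_j$ and $z_l$ is a component of $\gamma_ju,$ or
it is elementary and $z_l$ is one of $\gamma_0v_1,\dots,\gamma_0v_r$ or the result of
an earlier step. At the end one takes a linear combination of the results, with
constant vector coefficients $c_l,$ and applies $e.$

For each step introduce a function $v_l$ on $X,$ and use $\gamma_0v_l$ in place of the
result of that step in all later ones. With $\gamma_1v_l$ the outward normal
derivative, impose the conditions
\begin{equation}\label{Steps}
\begin{aligned}
Q_l\gamma_0v_l&=D_lz_l&&\text{if $Q_l$ is differential,}\\
\gamma_1v_l+\gamma_0v_l&=D_lz_l&&\text{if }Q_l=1+\cN,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{Last}
B_0v:=e\sum\nolimits_lc_l\gamma_0v_l=0.
\end{equation}
This is a local boundary condition for $P_N,$ with values in $\CC^{N-r}\oplus G.$

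Let $\cD^s$ be the space of $(u,v)\in H^{k+s}\oplus H^{2+s}$ which satisfy
\eqref{Steps}. The first equation there is equivalent to the Dirichlet condition
$\gamma_0v_l=Q_l^{-1}D_lz_l\in H^{s'}.$ The second is a Robin condition with data
$D_lz_l\in H^{s'-1}.$ In either case, given $z_l$ and any prescribed $\Delta v_l\in H^s,$
there is exactly one solution $v_l\in H^{2+s},$ and it depends continuously on these
data. If $\Delta v_l=0$ then $\gamma_0v_l=Q_l^{-1}D_lz_l$ in both cases.

Solving for the $v_l$ in turn, we see that $P_N:\cD^s\to H^s$ has the same cokernel as
$P.$ Its null space is identified with that of $P_r,$ and on this space $B_0$ is the
operator \eqref{Reduced}. Hence
\begin{equation}\label{Total}
(P_N,B_0):\cD^s\longrightarrow H^s(X;F\oplus\CC^N)\oplus H^{s'}(\pa X;G)
\end{equation}
is Fredholm for every $s\ge0,$ with constant index. So $P_N$ is Fredholm on the null
space of $B_0$ in $\cD^s,$ and the boundary condition is coercive.

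As $s$ increases, the nullity of \eqref{Total} cannot increase and its deficiency
cannot decrease. Both are therefore constant, and \eqref{Total} is Fredholm on smooth
sections. Smooth inhomogeneous terms in \eqref{Steps} can be absorbed in the $v_l,$
since each $Q_l$ is invertible on smooth functions. This gives the statement about the
inhomogeneous problem. Finally, there are elliptic matrices of classical operators on
$\pa X$ of every index, and by approximation there are admissible ones. Adding one to
$A$ as a direct summand adjusts the index.
\end{proof}

\subsection{The symbol of a local condition}

For the converse, $B$ is arbitrary and its principal symbol may carry little
information. We extract a substitute at a generic point. In this subsection and the
next, $\cM^+$ refers to $P_N.$ In a local trivialization the Cauchy data of $P_N$ have
components $z_\alpha\in H^{s'-n_\alpha},$ $1\le\alpha\le\nu,$ with integers $n_\alpha.$
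Let $\Pi$ be the Calder\'on projector of $P_N$ and $\sigma(\Pi)$ its symbol.

\begin{proposition}\label{Generic}
Suppose that a local boundary condition gives a Fredholm realization of $P_N$ for some
$s\ge0.$ Then each component of $\pa X$ contains a point $y$ with the following
property. There is a matrix $a(\xi)$ of polynomials on $T^*_y\pa X,$ with
$a_{\alpha\beta}$ homogeneous of degree $n_\alpha+n'_\beta$ for some integers
$n'_\beta,$ such that for unit $\xi$ outside the zero set of a non-zero homogeneous
polynomial, $a(\xi)$ is injective, its range $\fb(\xi)$ is a complement to
$\cM^+_{y,\xi},$ and
\begin{equation}\label{Uniform}
|z|\le C\,|(1-\sigma(\Pi)(y,\xi))z|\quad\text{for }z\in\fb(\xi).
\end{equation}
The constant $C$ is independent of $\xi.$
\end{proposition}

\begin{proof}
Let $\cH$ be the Hilbert space of Cauchy data and $\fB\subset\cH$ the null space of
$B.$ Since $\gamma$ is onto $\cH$ and the realization is Fredholm, $\fB\cap\Ran\Pi$ has
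finite dimension and $\fB+\Ran\Pi$ has finite codimension. So $\fB$ and $\Ran\Pi$ form
a Fredholm pair, as do their annihilators in $\cH^*.$ Thus there are compact operators
$K$ and $K'$ with
\begin{equation}\label{Pair}
\begin{aligned}
\|z\|&\le C\|(1-\Pi)z\|+\|Kz\|,&&z\in\fB,\\
\|\zeta\|&\le C\|\Pi^*\zeta\|+\|K'\zeta\|,&&\zeta\in\fB^\perp.
\end{aligned}
\end{equation}

Take a coordinate patch in the given component and trivialize the bundles over it.
Choose a family $\cU$ of non-empty open subsets of the patch which is maximal subject
to being closed under finite intersections. Let $\mathbb K$ be the direct limit of the
rings $\CI(U),$ $U\in\cU.$ By maximality, a smooth function either vanishes on some
member of $\cU$ or is nowhere zero on some member. So $\mathbb K$ is a differential
field. The ring $\mathbb K[\pa]$ of differential operators has graded ring
$\mathbb K[\xi],$ so it is a Noetherian domain. It has a skew field of fractions
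$\mathbb F,$ to which the order and the principal symbol extend.

Regard $B$ as a matrix over $\mathbb F.$ If its null space has dimension $r,$ then the
left span of its rows has dimension $\nu-r.$ Subtract $n_\alpha$ from the order of the
$\alpha$th entry of a column, and add it for a row. Gaussian elimination, pivoting at
each step on an entry of greatest weighted order, gives bases of these two spaces whose
weighted principal symbols are in echelon form. These symbols are therefore linearly
independent. Now clear denominators, on the right for columns and on the left for
rows. Only finitely many functions are involved, so on some $U\in\cU$ we obtain
differential operators $A,$ $B'$ and $B''$ with smooth coefficients such that
\begin{equation*}
BA=0,\qquad B'=B''B.
\end{equation*}
Here $A$ has $r$ columns and $B'$ has $\nu-r$ rows. After shrinking $U,$ their weighted
principal symbols $a$ and $b'$ have full rank for generic $\xi$ at every $y\in U.$ Fix
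such a $y.$ Since $b'a=0,$ for generic $\xi$ the range $\fb(\xi)$ of $a(\xi)$ is the
null space of $b'(\xi).$

If $\varphi\in\CI_c(U)$ is vector-valued, of the appropriate size, then
$A\varphi\in\fB$ and $(B')^*\varphi\in\fB^\perp.$ Take the components of $\varphi$ to
be multiples of the wave packet
\begin{equation*}
\tau^{m/4}\chi(\tau^{1/2}(y'-y))e^{i\tau y'\cdot\xi},\qquad\chi\in\CI_c(\RR^m),
\end{equation*}
by constants and by the powers of $\tau$ which make the images bounded in $\cH$ or
$\cH^*.$ As $\tau\to\infty$ the images converge weakly to zero, and pseudodifferential
operators act on them by their symbols at $(y,\xi)$ up to an error $o(1).$ So the first
estimate in \eqref{Pair} gives \eqref{Uniform}, with a constant independent of $\xi.$
The second shows that no non-zero covector annihilates both $\fb(\xi)$ and
$\cM^+_{y,\xi}.$ Hence these spaces are complementary.
\end{proof}

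\subsection{The remaining obstruction}

\begin{proposition}\label{Obstruction}
Under the hypothesis of Proposition~\ref{Generic}, the degree of $\cM^+$ is zero if
$n=2,$ and $w_{n-2}(\cM^+)$ vanishes on the fibres of $S^*\pa X$ if $n\ge3.$
\end{proposition}

\begin{proof}
It is enough to consider the fibre $S^{m-1}$ over the point $y$ of
Proposition~\ref{Generic}. If $m=1$ then both of its points are generic, and $\cM^+$
has rank $\nu-r$ at each.

Let $m\ge2.$ By the homogeneity of $a,$ the spaces $\fb(\xi)$ define a rational section
of a Grassmann bundle over $\RP^{m-1}.$ It is the bundle of real $2r$-planes in
$\mathcal E=\bigoplus_\alpha\mathcal O(n_\alpha)\otimes_\RR\CC,$ regarded as a real
algebraic vector bundle. By Hironaka's theorem \cite{Hironaka} the section becomes
regular after a sequence of blow-ups with smooth centres defined over $\RR.$ On real
points we get a closed manifold $Z$ and a map $Z\to\RP^{m-1}$ which is a diffeomorphism
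over a dense open set with dense preimage. The lift of $\fb$ extends to a subbundle of
$\mathcal E$ over $Z.$

Let $\widetilde Z\to Z$ be the double cover induced by $S^{m-1}\to\RP^{m-1}.$ By
continuity \eqref{Uniform} holds at every point of $\widetilde Z,$ so $\fb$ is
everywhere complementary to $\cM^+.$ Thus the lift of $\cM^+$ to $\widetilde Z$ is
isomorphic to the lift of the bundle $\mathcal E/\fb$ from $Z.$ Modulo two, the map
$\widetilde Z\to S^{m-1}$ has degree one and the map $\widetilde Z\to Z$ has degree
zero. Hence
\begin{equation*}
\langle w_{m-1}(\cM^+),[S^{m-1}]\rangle
=\langle w_{m-1}(\mathcal E/\fb),[\widetilde Z]\rangle=0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The odd Stiefel-Whitney classes of a complex bundle vanish, so (3) holds if $n$ is odd.
Let $n=2j+2\ge4.$ A bundle of degree $d$ on $S^{2j}$ has Chern number $\pm(j-1)!\,d,$
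and $w_{2j}$ is the reduction of $c_j$ modulo two. Since $(j-1)!$ is odd only for
$j=1,2,$ condition (3) is the same as \eqref{Parity}.

Now (3) implies (1), and the final statement, by Theorem~\ref{Removable} and
Proposition~\ref{Construct}. Clearly (1) implies (2). Finally (2) implies (3) by
Proposition~\ref{Obstruction}, because the Laplacians only add a trivial summand to
$\cM^+.$ The case $n=2$ follows in the same way, using the remark at the end of
\S\ref{Removal}.
\end{proof}

\section{Relation to the classical theory}

\subsection{Dirac operators}

Let $n$ be even and let $P$ be, locally, the chiral Dirac operator twisted by a bundle
$G.$ On a boundary cosphere, $\cM^+$ is the tensor product of the fibre of $G$ with an
eigenbundle of Clifford multiplication on an irreducible module. Its degree is
therefore $\pm\rk G$ \cite{ABS}. So the Atiyah-Bott obstruction never vanishes, and no
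$P_N$ has a boundary condition of Lopatinskii type. On the other hand, by
Theorem~\ref{Main}, some $P_N$ has a coercive local boundary condition exactly when
\begin{equation*}
n\ge8,\qquad\text{or}\qquad n\in\{4,6\}\text{ and $\rk G$ is even.}
\end{equation*}
The rank of $G$ is $1$ for the spin Dirac operator and $2^{n/2}$ for the signature
operator, which proves Corollary~\ref{Dirac}. The Dolbeault operator
$\bar\pa+\bar\pa^*$ also has $\rk G=1.$ The operator $d^*+d^+$ on one-forms on an
oriented four-manifold has $\rk G=2,$ so it is unobstructed, although the Dirac
operator in the same dimension is not.

\subsection{Geometric and universal realizations}

By \cite{AM} the zero, scattering and transmission calculi realize, up to stability and
small deformations, the same elliptic symbols, namely those with vanishing Atiyah-Bott
obstruction. The b and cusp calculi realize all of them. For differential operators,
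Theorem~\ref{Main} places local boundary conditions on this scale. They behave like the
first group when $n=2$ and like the second when $n\neq2,4,6.$ In dimensions four and
six, one element of $\ZZ/2$ for each boundary component is all that is left of the
obstruction.

The non-existence statements hold for every $N,$ and so for $P$ itself. The existence
statement is a stable one. The proof gives no bound on $N$ or on the order of $B,$ and
it does not decide when one can take $N=0.$

\begin{thebibliography}{99}

\bibitem{AM} P.~Albin and R.~Melrose, \emph{Fredholm realizations of elliptic symbols
on manifolds with boundary}, J. Reine Angew. Math. \textbf{627} (2009), 155--181;
arXiv:math/0607154.

\bibitem{AtPoly} M.~F. Atiyah, \emph{Algebraic topology and elliptic operators}, Comm.
Pure Appl. Math. \textbf{20} (1967), 237--249.

\bibitem{AtK} M.~F. Atiyah, \emph{K-theory}, Benjamin, New York, 1967.

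\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The index problem for manifolds with
boundary}, Differential Analysis (Bombay, 1964), Oxford Univ. Press, 1964, 175--186.

\bibitem{ABS} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology
\textbf{3} (1964), suppl.~1, 3--38.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and
Riemannian geometry.~I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BGS} L.~Bandara, M.~Goffeng and H.~Saratchandran, \emph{Realisations of
elliptic operators on compact manifolds with boundary}, arXiv:2104.01919.

\bibitem{BDT} P.~Baum, R.~G. Douglas and M.~E. Taylor, \emph{Cycles and relative cycles
in analytic K-homology}, J. Differential Geom. \textbf{30} (1989), 761--804.

\bibitem{BdM} L.~Boutet de Monvel, \emph{Boundary problems for pseudo-differential
operators}, Acta Math. \textbf{126} (1971), 11--51.

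\bibitem{EL} A.~Engel and M.~Lyko, \emph{Regular boundary conditions and analytic
K-homology}, arXiv:2610.02899.

\bibitem{Gong} G.~Gong, \emph{Relative K-cycles and elliptic boundary conditions},
Bull. Amer. Math. Soc. \textbf{28} (1993), 104--108.

\bibitem{Hironaka} H.~Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero. I, II}, Ann. of Math. \textbf{79} (1964),
109--326.

\bibitem{Hor} L.~H\"ormander, \emph{Pseudo-differential operators and hypoelliptic
equations}, Singular Integrals, Proc. Sympos. Pure Math. X, Amer. Math. Soc., 1967,
138--183.

\bibitem{Karoubi} M.~Karoubi, \emph{Alg\`ebres de Clifford et K-th\'eorie}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{1} (1968), 161--270.

\bibitem{KK} W.~Kucharz and K.~Kurdyka, \emph{Stratified-algebraic vector bundles},
arXiv:1308.4376.

\bibitem{MR} R.~Melrose and F.~Rochon, \emph{Index in K-theory for families of fibred
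cusp operators}, K-Theory \textbf{37} (2006), 25--104.

\bibitem{Milnor} J.~Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton Univ.
Press, 1965.

\bibitem{Palais} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc.
\textbf{11} (1960), 274--277.

\bibitem{SSeven} A.~Yu. Savin and B.~Yu. Sternin, \emph{Elliptic operators in even
subspaces}, arXiv:math/9907027.

\bibitem{SSfib} A.~Yu. Savin and B.~Yu. Sternin, \emph{Boundary value problems on
manifolds with fibered boundary}, arXiv:math/0207179.

\bibitem{SSS} A.~Yu. Savin, B.~Yu. Sternin and B.-W. Schulze, \emph{The homotopy
classification and the index of boundary value problems for general elliptic
operators}, arXiv:math/9911055.

\bibitem{Seeley} R.~T. Seeley, \emph{Singular integrals and boundary value problems},
Amer. J. Math. \textbf{88} (1966), 781--809.

\end{thebibliography}

\end{document}
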